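\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FM}{\mathbb{FM}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
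\newcommand{\tU}{\widetilde{U}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\ttau}{\tilde{\tau}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\tch}{\widetilde{\operatorname{ch}}\,}
\newcommand{\tTd}{\widetilde{\operatorname{Td}}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A Short Proof of the Toric Crepant Transformation Conjecture]{A Short Proof of the Crepant Transformation Conjecture for Toric Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (Primary); 14A20, 14E16, 14M25, 33C70 (Secondary)}
\keywords{Crepant Transformation Conjecture, toric Deligne--Mumford stacks, Gamma class, Fourier--Mukai transformation, bilateral hypergeometric series}

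\begin{abstract}
Coates, Iritani and Jiang proved that a crepant toric wall-crossing identifies equivariant quantum connections after analytic continuation, and that the Gamma-integral structure turns this identification into a Fourier--Mukai transformation. We give a short proof in the same generality, including complete intersections. Where their domains of convergence meet, the hypergeometric series on the two sides of the wall are specializations of one bilateral sum. This sum is periodic and of exponential type, so it is a trigonometric polynomial, and its monomials are Chern characters of line bundles that the Fourier--Mukai transformation leaves unchanged. The proof needs no Mellin--Barnes integral, no formula for the connection matrix and no derived equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Smooth Deligne--Mumford stacks $X_+$ and $X_-$ are \emph{$K$-equivalent} if they receive proper birational morphisms from a third one,
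\begin{equation}\label{eq:roof}
X_+ \xleftarrow{\ f_+\ } \tX \xrightarrow{\ f_-\ } X_-,
\end{equation}
under which their canonical bundles have the same pull-back. Ruan's Crepant Transformation Conjecture \cite{Ruan}, as reformulated in \cite{CIT,Iritani}, says that the quantum connections of $X_+$ and $X_-$ are then analytic continuations of each other, and that the continuation of flat sections comes from $K$-theory. Coates, Iritani and Jiang \cite{CIJ} proved this for toric wall-crossings and for the transformations that they induce on complete intersections. Our purpose is to give a simpler proof of their theorems.

\subsection{The Toric Case}
Let $X_\pm$ be GIT quotients of $\CC^m$ by a torus, taken in adjacent chambers. Suppose that the wall-crossing is \emph{crepant}, meaning that the hyperplane between the chambers contains the sum of the weights. The torus $T=(\CC^\times)^m$ acts on both quotients. The equivariant big quantum product defines a flat connection $\nabla=d+z^{-1}(d\tau\star_\tau)$ with base and fibre $H^\bullet_{\mathrm{CR},T}(X_\pm)$. The Gamma-integral structure \cite{Iritani,KKP} attaches a flat section $\mathfrak{s}(E)$ to each $E\in K^0_T(X_\pm)$.

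\begin{theorem}[Coates--Iritani--Jiang]\label{thm:main}
Let $X_+$ and $X_-$ be related by a crepant toric wall-crossing.
\begin{enumerate}
\item After analytic continuation in $\tau$, there is a gauge equivalence $\Theta(\tau,z)$ from the equivariant quantum connection of $X_-$ to that of $X_+$. It has degree zero, is regular at $z=0$, and respects the equivariant orbifold Poincar\'e pairings.
\item There is a common toric blow-up \eqref{eq:roof} such that $\Theta\,\mathfrak{s}(E)=\mathfrak{s}(\FM(E))$ for all $E\in K_T^0(X_-)$, where $\FM=(f_+)_\star f_-^\star$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:precise} below specifies the domain and the path of continuation. As in \cite{CIJ}, the stacks need not be compact or weak Fano, and their coarse moduli spaces need not be Gorenstein.

\subsection{Bilateral Series and the Work of Golyshev--Mellit}
The proof in \cite{CIJ} follows the method of Borisov--Horja \cite{BH:FM}; see also Han \cite{Han}. It computes the continuation of the $I$-function at each torus-fixed point from a Mellin--Barnes integral, computes $\FM$ in a fixed-point basis, and matches the two answers. Compatibility with the pairings is deduced from a derived equivalence \cite{CIJS}.

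A more conceptual route uses the \emph{grade restriction rule}, or window, of Herbst--Hori--Page \cite{HHP}, developed in \cite{Segal,HL,BFK}. Hori--Romo \cite{HR} observed that the window is the condition for a Mellin--Barnes integral to converge across the wall. Aleshkin--Liu \cite{AL} used this to prove wall-crossing for central charges of Calabi--Yau abelian gauged linear sigma models; see \cite{SVdB} for related work. On this route one expands a contour integral as a sum of residues in each chamber, and then appeals to the theorem that the window equivalence equals $\FM$ \cite{HLS,CIJS}.

We read the window directly from the series. Suppose for illustration that the torus has rank one, with weights $e_j$ that sum to zero, and let $N$ be the sum of the positive weights. Up to the Gamma class, the $I$-functions of $X_+$ and $X_-$ both arise by substituting cohomology classes for $\xi$ in
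\[
B(\xi)=\sum_{k\in\ZZ}\frac{y^{\xi+k}}{\prod_j\Gamma\big(1+a_j+e_j(\xi+k)\big)}.
\]
The relations in the cohomology of $X_+$ kill one tail of the sum, and those of $X_-$ kill the other. If the $a_j$ are large, then both tails converge when $y$ lies on a certain circle. There $B$ is entire, periodic and of exponential type, so by Liouville's argument it is a combination of finitely many functions $e^{2\pi\ii\nu\xi}$. On a suitable arc only $0\le\nu<N$ can occur. These functions are the Chern characters of the line bundles $\cO(\nu)$, and $\FM(\cO(\nu))=\cO(\nu)$ in this range. So $\FM$ matches the two $I$-functions on the arc, and Morera's theorem does the rest. The coefficients of $B$ are never computed.

The analytic idea is due to Golyshev--Mellit \cite{GM}, who found the monodromy of the one-variable hypergeometric equation from the Paley--Wiener property of balanced Gamma products. Zudilin \cite[\S3]{Zudilin} gives the finite Fourier expansion in the form used here. The behaviour of $\FM$ on a window of line bundles goes back to Kawamata \cite{Kawamata} and underlies \cite{CIJS}. The contribution of this paper is to combine these two facts into a proof of Theorem~\ref{thm:main}.

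We apply the argument to all integer shifts of the parameters $a_j$ at once. The shifted series occur in the better-behaved GKZ system \cite{BH:GKZ} and in \cite{CCIT:Hodge}. They give us convergence on the circle. They also span the quantum $D$-modules on both sides, which replaces the differential operators and the generation hypothesis used in \cite{CIJ}. Our last step, Birkhoff factorization, is standard \cite{CG,Guest} and is carried out much as in \cite{CIJ}.

\subsection{The Toric Complete Intersection Case}
Let $Y_\pm\subset X_\pm$ be cut out by compatible transverse sections of a sum of line bundles whose classes lie in the common facet of the two chambers. The exact hypotheses are in \S\ref{sec:ci}.

\begin{theorem}[Coates--Iritani--Jiang]\label{thm:main_ci}
The non-equivariant form of Theorem~\ref{thm:main} holds for the ambient parts of the quantum cohomology and $K$-theory of $Y_\pm$. The statement about pairings applies when $Y_\pm$ are compact.
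\end{theorem}

The proof in \cite{CIJ} passes through non-linear Serre duality. We do not need it, because the factor that distinguishes the $I$-function of $Y_\pm$ from that of $X_\pm$ is constant in each bilateral sum.

\subsection{A Note on Prerequisites}
We quote the presentation of the cohomology of a toric stack, the basic properties of the quantum connection and Givental's cone, the mirror theorems, and Riemann--Roch. Each is stated where it is used, and none concerns wall-crossing. No result of \cite{CIJ} is assumed.

\subsection{Plan of the Paper}
Section~\ref{sec:toric} deals with a single toric stack. We treat the Fourier--Mukai transformation in \S\ref{sec:wall} and the bilateral series in \S\ref{sec:continuation}. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof} and Theorem~\ref{thm:main_ci} in \S\ref{sec:ci}.

\subsection{Notation}
\begin{itemize}
\item $R=H_T^\bullet(\mathrm{pt};\CC)=\CC[\lambda_1,\dots,\lambda_m]$ and $\hR=\CC[\![\lambda_1,\dots,\lambda_m]\!]$.
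\item $\ZZ[T]=K_T^0(\mathrm{pt})=\ZZ[e^{\pm\lambda_1},\dots,e^{\pm\lambda_m}]\subset\hR$.
\item Degrees are complex degrees, so $\deg\lambda_j=\deg z=1$.
\item $\langle a\rangle$ is the fractional part of $a$, and $\delta_1,\dots,\delta_m$ is the standard basis of $\ZZ^m$.
\end{itemize}

\section{Toric Stacks and Their Quantum Cohomology}\label{sec:toric}

We recall the cohomology, $K$-theory and Gamma-integral structure of a toric stack. We then use the mirror theorem to produce hypergeometric generators of its quantum $D$-module.

\subsection{GIT Data and Chen--Ruan Cohomology}
Let $K$ be a torus of rank $r$ with cocharacter lattice $\LL$, acting on $\CC^m$ with weights $D_1,\dots,D_m\in\LL^\vee$. Write $\Cone_I$ for the closed cone generated by $\{D_j:j\in I\}$. Fix $\omega\in\Cone_{\{1,\dots,m\}}$ that lies in no $\Cone_I$ with $|I|<r$, and call $I$ an \emph{anticone} if $\omega\in\Cone_I$. The \emph{chamber} $C$ of $\omega$ is the interior of the intersection of these cones; all its points have the same anticones. The quotient is
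\[
X=[U/K],\qquad U=\big\{x\in\CC^m:\{j:x_j\ne0\}\text{ is an anticone}\big\}.
\]
A character $q\in\LL^\vee$ gives a $T$-equivariant line bundle $\cO(q)$. Its first Chern class $\theta(q)$ extends linearly to $q\in\LL^\vee_\CC$. The divisor $\{x_j=0\}$ has line bundle $R_j=\cO(D_j)\otimes e^{\lambda_j}$ and class $u_j=\theta(D_j)+\lambda_j$. We have $TX=\sum_jR_j-r$ in $K$-theory, and we put $\rho=\sum_ju_j$.

For $f\in\LL_\QQ$ let $I_f=\{j:D_j\cdot f\in\ZZ\}$ and $X^f=[(U\cap\CC^{I_f})/K]$. The inertia stack $IX$ is the disjoint union of the $X^f$ over $f\in\LL_\QQ/\LL$, and only finitely many of these are non-empty. Let $H=H_T^\bullet(IX)$, with the ordinary cup product and with the grading in which the unit $\one_f$ of $X^f$ has degree $\sum_j\langle D_j\cdot f\rangle$. We set $\one_f=0$ if $X^f$ is empty. It is standard (see \cite{BCS}, \cite[\S3]{CCIT:mirror}) that
\begin{equation}\label{eq:SR}
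H_T^\bullet(X^f)=\big(R\otimes\operatorname{Sym}\LL^\vee_\CC\big)\Big/\Big(\prod_{j\in J\cap I_f}u_j\ :\ J\text{ meets every anticone}\Big).
\end{equation}
This is a free $R$-module, spanned by the classes $\prod_{j\in I_f\setminus I}u_j$ of closed toric substacks, where $I\subset I_f$ is an anticone. Let $\hH=H\otimes_R\hR$, which is the completion of $H$ with respect to degree.

\subsection{Equivariant $K$-Theory}
The orbifold Chern character $\tch\colon K_T^0(X)\to\hH$ satisfies
\begin{equation}\label{eq:ch}
\tch\cO(q)=\sum_{f\in\LL_\QQ/\LL}e^{2\pi\ii\,q\cdot f}e^{\theta(q)}\one_f .
\end{equation}

\begin{lemma}[cf.~\cite{BH:K}]\label{lem:ch}
The bundles $\cO(q)$ span $K_T^0(X)$ over $\ZZ[T]$, and the Chern character induces an isomorphism $K_T^0(X)\otimes_{\ZZ[T]}\hR\cong\hH$.
\end{lemma}

\begin{proof}
An equivariant coherent sheaf on $U$ extends to $\CC^m$, where it has a finite free resolution. Together with the Koszul relations, this shows that $K_T^0(X)$ is a quotient of
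\[
\cK=\ZZ[T\times K]\Big/\Big(\prod_{j\in J}(1-R_j^{-1}):J\text{ meets every anticone}\Big).
\]
It suffices to prove that $\cK\otimes_{\ZZ[T]}\hR\to\hH$ is an isomorphism. The zero set of the relations is the union, over anticones $I$, of the subgroups $\{R_j=1\text{ for }j\in I\}$, and each of these is finite over $T$. Hence $\cK\otimes_{\ZZ[T]}\hR$ is the product of the complete local rings of $\cK_\CC$ at the points $(1,\exp2\pi\ii f)$ above $1\in T$. At such a point $1-R_j^{-1}=1-e^{-2\pi\ii D_j\cdot f-u_j}$ is a unit if $j\notin I_f$, and is a unit times $u_j$ if $j\in I_f$. So the local ring is the completion of \eqref{eq:SR}.
\end{proof}

\subsection{The Quantum Connection and the Gamma-Integral Structure}
Let $\inv$ be the involution of $IX$ that exchanges $X^f$ and $X^{-f}$. The orbifold Poincar\'e pairing is $(\alpha,\beta)=\int_{IX}\alpha\cup\inv^\star\beta\in\Frac R$. Let $L(\tau,z;Q)$ be the descendant fundamental solution of $\nabla$, where $Q$ is the Novikov variable. It is a power series in $\tau$, $z^{-1}$ and $Q$ with values in $\operatorname{End}_R(H)$, and it equals the identity at $z=\infty$ and at $\tau=Q=0$. Moreover \cite[\S2]{Iritani}, \cite[\S3]{CCIT:Hodge}:
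\begin{gather}
\nabla(L\alpha)=0,\qquad L1=1-\tau/z+O(z^{-2}),\qquad \big(L(-z)\alpha,L(z)\beta\big)=(\alpha,\beta),\label{eq:L}\\
L(\sigma+\tau,z;Q)=L(\tau,z;Qe^\sigma)\,e^{-\sigma/z}\qquad\text{for }\sigma\in H_T^2(X).\label{eq:divisor}
\end{gather}
Equation \eqref{eq:divisor} allows us to set $Q=1$.

The Gamma class is $\widehat\Gamma=\sum_f\prod_j\Gamma(1+u_j-\langle D_j\cdot f\rangle)\one_f$. Write $\deg_0$ for the degree on $IX$ without the age shift, and put
\[
\Phi(\alpha)=z^{-\deg}\big(\widehat\Gamma\cup(2\pi\ii)^{\deg_0}\inv^\star\alpha\big),\qquad
\Psi(E)=(z/2\pi)^{\dim X/2}z^{\rho/z}\,\Phi(\tch E).
\]
The Gamma-integral structure is $\mathfrak{s}(E)=L\Psi(E)$. If $k$ is a common denominator of the ages, then $\Phi$ is a bijection from $\hH$ onto the degree-zero part of $H(\!(z^{-1/k})\!)$. It converts multiplication by $\sigma\in H_T^2(X)$ into multiplication by $2\pi\ii\sigma/z$.

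The equivariant Riemann--Roch formula for $X$ \cite[\S3]{CIJS} states that the character $\chi(E)$ of $\sum_i(-1)^iH^i(X,E)$ is a rational function on $T$ whose expansion at $\lambda=0$ is
\[
\int_{IX}\tch E\cup\tTd,\qquad
\tTd|_{X^f}=\prod_{j\in I_f}\frac{u_j}{1-e^{-u_j}}\prod_{j\notin I_f}\frac1{1-e^{-2\pi\ii D_j\cdot f-u_j}}.
\]

\begin{lemma}[cf.~{\cite[Proposition 2.10]{Iritani}, \cite{CIJ}}]\label{lem:pairing}
We have $\big(\Psi(E)|_{z\to e^{-\pi\ii}z},\Psi(F)\big)=\chi(E^\vee\otimes F)|_{\lambda\to2\pi\ii\lambda/z}$.
\end{lemma}

\begin{proof}
Put $a_j=u_j/z+\langle D_j\cdot f\rangle$. The ages of $X^f$ and $X^{-f}$ add up to $m-|I_f|=\dim X-\dim X^f$. So the integrand of the left-hand side on $X^f$ is
\[
(z/2\pi\ii)^{\dim X}z^{|I_f|-m}\prod_{j=1}^m e^{\pi\ii a_j}\Gamma(1-a_j)\Gamma(a_j)\prod_{j\in I_f}a_j\cdot(2\pi\ii/z)^{\deg_0}\tch(E^\vee\otimes F),
\]
where $a_j\Gamma(a_j)$ means $\Gamma(1+a_j)$. Since $e^{\pi\ii a}\Gamma(1-a)\Gamma(a)=2\pi\ii/(1-e^{-2\pi\ii a})$, this equals
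$(2\pi\ii/z)^{\deg_0-\dim X^f}\big(\tch(E^\vee\otimes F)\cup\tTd\big)$. Now integrate.
\end{proof}

\subsection{Shifted $I$-Functions}
For $t\in\LL^\vee_\CC$ and $d\in\LL_\QQ$ write $y^d=e^{t\cdot d}$, and set $\deg y^d=\sum_jD_j\cdot d$. For $n\in\ZZ^m$ define
\begin{equation}\label{eq:I}
\cF^n=\sum_{d\in\LL_\QQ}y^d\prod_{j=1}^m\frac{\prod_{a\le0}(u_j+az)}{\prod_{a\le D_j\cdot d-n_j}(u_j+az)}\,\one_{-d},
\qquad \cI^n=e^{\theta(t)/z}\cF^n .
\end{equation}
In the $j$th factor $a$ runs over $D_j\cdot d+\ZZ$, and we expand in $z^{-1}$. The usual $I$-function is $z\cI^0$. The series $\cF^n$ is homogeneous of degree $|n|=\sum_jn_j$. Its $d$th term has a factor $u_j$ whenever $D_j\cdot d-n_j$ is a negative integer. By \eqref{eq:SR}, that term therefore vanishes unless
\begin{equation}\label{eq:support}
\{j:D_j\cdot d-n_j\in\ZZ_{\ge0}\}\text{ is an anticone.}
\end{equation}

Let $\Lambda$ be the intersection of the dual cone $C^\vee$ with the lattice generated by $\{d:\one_d\ne0\}$. Under the inclusion $H_2(X;\QQ)\subset\LL_\QQ$ dual to $\theta$, the monoid $\Lambda$ contains the degrees of all stable maps. So we may substitute $y$ for $Q$.

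\begin{theorem}[Mirror theorem {\cite[Theorem 31]{CCIT:mirror}, \cite{CCK}}]\label{thm:mirror}
There exists $\ttau\in(H\otimes_R\Frac R)[\![\Lambda]\!]$ with no constant term such that, for $S=L(\ttau,z;y)$, the series $S\cF^0$ contains no negative powers of $z$.
\end{theorem}

This is the assertion that the $I$-function lies on Givental's cone, written using the ruling of the cone by the spaces $zL(\tau,-z)^{-1}H[z]$ \cite{Givental}. The monomial $y^d$ combines the Novikov variables and the extended variables of \cite{CCIT:mirror}. The theorem is proved there for the effective torus $T/K$, and we have extended scalars.

By \eqref{eq:L}, the coefficient of $y^dz^{-1}$ in $S\cF^0$ is $-\ttau_d$ plus terms that involve only the $\ttau_{d'}$ with $\omega\cdot d'<\omega\cdot d$. So $\ttau$ is determined recursively, and in particular is unique. The \emph{mirror map} is $\tau=\theta(t)+\ttau$.

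Call $n$ \emph{admissible} if the polyhedron
\[
\Pi_n=\{d\in\LL_{\mathbb R}:D_j\cdot d\le n_j\text{ for all }j\}
\]
is non-empty. This condition does not involve the chamber. For admissible $n$, the function $\omega$ is bounded above on $\Pi_n$. By linear programming duality, $d\in\Pi_n$ maximizes $\omega$ if and only if $\{j:D_j\cdot d=n_j\}$ is an anticone. Since $\omega$ is interior to the corresponding cone, the maximizer $d(n)$ is unique. It is rational, and it maximizes every $q\in\overline C$.

\begin{lemma}\label{lem:generators}
\leavevmode
\begin{enumerate}
\item If $n$ is admissible, then $y^{-d(n)}\cF^n\in H(\!(z^{-1})\!)[\![\Lambda]\!]$, and $S\cF^n$ contains no negative powers of $z$.
\item There is a finite set $\cB$ of admissible vectors such that the constant terms $\phi_n$ of the series $y^{-d(n)}\cF^n$, $n\in\cB$, form a homogeneous $R$-basis of $H$.
\end{enumerate}
\end{lemma}

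\begin{proof}
(1) Let $K\times\CC^\times$ act on $\CC^{m+1}$ with weights $(D_j,-n_j)$ and $(0,1)$. Take the stability condition $(\omega,c)$ with $c>-\omega\cdot d(n)$. If $\omega=\sum_ja_jD_j$ with $a_j\ge0$, then $c+\sum_ja_jn_j\ge c+\omega\cdot d(n)>0$. So the new anticones are the sets $I\cup\{m+1\}$ with $I$ an old anticone. The quotient is again $X$, with the same effective torus, the same classes $u_1,\dots,u_m$, and $u_{m+1}=0$.

The new chamber is $\{(q,c):q\in C,\ c+q\cdot d(n)>0\}$, so the new monoid is $\Lambda\oplus\ZZ_{\ge0}(d(n),1)$. With $\varepsilon=y^{(d(n),1)}$, the series $\cF^0$ for the new data is
\[
\cF'=\sum_{k\ge0}\frac{\varepsilon^k}{k!\,z^k}\,y^{-kd(n)}\cF^{kn}.
\]
Its exponents lie in the new monoid by \eqref{eq:support}, which gives the first claim. Let $\ttau'$ and $S'$ be given by Theorem~\ref{thm:mirror} for the new data. By uniqueness, $S'=S$ at $\varepsilon=0$. Flatness gives
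\[
S'\,z\partial_\varepsilon\cF'=\big(z\partial_\varepsilon+(\partial_\varepsilon\ttau')\star\big)(S'\cF'),
\]
and the right-hand side has no negative powers of $z$. Now set $\varepsilon=0$.

(2) Given $f$ and an anticone $I\subset I_f$, put $n_j=D_j\cdot f$ for $j\in I$ and $n_j=\lfloor D_j\cdot f\rfloor+1$ otherwise. Then $n$ is admissible, $d(n)=f$, and the coefficient of $y^f$ in $\cF^n$ is $\prod_{j\in I_f\setminus I}u_j\,\one_{-f}$. These homogeneous classes span the graded free module $H$, so they include a basis.
\end{proof}

\section{Wall-Crossing and the Fourier--Mukai Transformation}\label{sec:wall}

Here we construct the common blow-up and show that $\FM$ fixes a window of line bundles. From $\FM$ we define the symplectic transformation $\UU$. No analysis is involved.

\subsection{The Common Blow-Up}
Let $C_+$ and $C_-$ be chambers whose closures share a facet, spanning a hyperplane $W$. Subscripts $\pm$ refer to the two quotients. Let $\be\in\LL$ be the primitive normal vector to $W$ that is positive on $C_+$, and put $e_j=D_j\cdot\be$. Crepancy means that $\sum_je_j=0$. Set
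\[
M_\pm=\{j:\pm e_j>0\},\qquad N=\sum_{j\in M_+}e_j=\sum_{j\in M_-}|e_j|,\qquad V_\pm=\{x_j=0\text{ for all }j\in M_\pm\}.
\]

Choose $\omega_0$ in the relative interior of the common facet. Then $I$ is an anticone for $X_\pm$ if and only if $\omega_0\in\Cone_I$ and $I$ meets $M_\pm$. Indeed, these conditions are clearly necessary, and they suffice because $\omega_0+\epsilon D_j\in C_\pm$ for $j\in M_\pm$ and small $\epsilon>0$. Thus $U_\pm=U_0\setminus V_\pm$, where $U_0=\{x:\omega_0\in\Cone_{\{j:x_j\ne0\}}\}$.

Consider the torus
\[
\widetilde K=\{(g_+,g_-,c)\in K\times K\times\CC^\times:g_-=g_+\be(c)\}.
\]
It acts on $(x,w)\in\CC^m\times\CC$ as follows: it scales $x_j$ by $D_j(g_\pm)$ when $\pm e_j\ge0$, and scales $w$ by $c$. We let $T$ act trivially on $w$. Define $\pi_\pm\colon\CC^{m+1}\to\CC^m$ by multiplying $x_j$ by $w^{|e_j|}$ for $j\in M_\mp$ and leaving the other $x_j$ unchanged. Then $\pi_\pm$ is equivariant with respect to $g_\pm$.

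The sets $\pi_+^{-1}(U_0)$ and $\pi_-^{-1}(U_0)$ coincide. This is clear where $w\ne0$. Where $w=0$, since $\omega_0\cdot\be=0$, both are defined by the condition $\omega_0\in\Cone_{\{j:x_j\ne0,\,e_j=0\}}$. So we may put
\[
\tU=\pi_+^{-1}(U_+)\setminus V_-=\pi_-^{-1}(U_-)\setminus V_+,\qquad \tX=[\tU/\widetilde K].
\]
The map $f_\pm\colon\tX\to X_\pm$ induced by $\pi_\pm$ is the stack-theoretic weighted blow-up along $V_\mp$ with weights $|e_j|$. This is the same diagram \eqref{eq:roof} as in \cite{CIJ}. Let $Z=\{w=0\}$ be the exceptional divisor. Comparing characters of $\widetilde K$ gives
\begin{equation}\label{eq:pullback}
f_-^\star\cO(q)=f_+^\star\cO(q)\otimes\cO\big((q\cdot\be)Z\big).
\end{equation}

\begin{lemma}\label{lem:push}
For $0\le k<N$ we have $R(f_\pm)_\star\cO(kZ)=\cO$, equivariantly.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $f_+$. Its base change to $U_+$ is the restriction to $U_+$ of
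\[
\pi_+\colon[(\CC^{m+1}\setminus V_-)/\CC^\times]\to\CC^m .
\]
Here $w$ has weight $1$, $x_j$ has weight $e_j$ for $j\in M_-$, and the other variables have weight $0$. We need the part of weight $k$ in $H^\bullet(\CC^{m+1}\setminus V_-,\cO)$. The local cohomology of $\cO$ along $V_-$ is spanned by the monomials in which exactly the $x_j$ with $j\in M_-$ have negative exponent. These have weight at least $N$. So for $k<N$ we obtain just the polynomials of weight $k$, and for $k\ge0$ these form $w^k\,\pi_+^\star\CC[x]$.
\end{proof}

\subsection{The Window}
Say that $q\in\LL^\vee$ is \emph{in the window} if $0\le q\cdot\be<N$.

\begin{proposition}\label{prop:FM}
The bundles $\cO(q)$ with $q$ in the window span $K_T^0(X_\pm)$ over $\ZZ[T]$, and they satisfy $\FM(\cO(q))=\cO(q)$. The map $\FM$ is an isomorphism and preserves the Euler pairing $\chi(E^\vee\otimes F)$.
\end{proposition}

\begin{proof}
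On $X_\pm$ we have $\prod_{j\in M_\pm}(1-R_j^{-1})=0$. In the expansion of this product, one term has $\be$-weight $0$, one has $\be$-weight $\mp N$, and the others lie strictly in between. Repeated use of this relation moves any $\cO(q)$ into the window.

For $q$ in the window, \eqref{eq:pullback}, Lemma~\ref{lem:push} and the projection formula give
\[
R(f_+)_\star f_-^\star\cO(q)=\cO(q),\qquad R(f_-)_\star\big(f_+^\star\cO(q)\otimes\cO((N-1)Z)\big)=\cO(q).
\]
The first identity computes $\FM$ and the second provides its inverse.

For the pairing we must show that $\chi(\cO(q))$ is the same on $X_+$ and $X_-$ when $|q\cdot\be|<N$. If $q\cdot\be\ge0$, then $f_-^\star\cO(q)$ pushes forward to $\cO(q)$ on both sides, so both characters equal $\chi(f_-^\star\cO(q))$. If $q\cdot\be\le0$, use $f_+^\star\cO(q)$ instead.
\end{proof}

\subsection{The Symplectic Transformation}
By Lemma~\ref{lem:ch} there is a unique $\hR$-linear isomorphism $\UU_H\colon\hH_-\to\hH_+$ with $\UU_H\circ\tch=\tch\circ\FM$. As a map of finite $\hR$-modules it is continuous. By a \emph{line} we mean a coset $\ell\subset\LL_\QQ$ of $\QQ\be$, and we put $\one_\ell=\sum_{f\in\ell/\ZZ\be}\one_f$.

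\begin{lemma}\label{lem:wall}
The map $\UU_H$ commutes with multiplication by $\theta(q)$ for $q\in W$, and with multiplication by $\one_\ell$ for every line $\ell$.
\end{lemma}

\begin{proof}
The window is stable under translation by $q\in W\cap\LL^\vee$, so $\UU_H$ commutes with $\tch\cO(q)$. For sufficiently divisible $q$ this class is $e^{\theta(q)}$ on both sides, and taking logarithms proves the first claim. By \eqref{eq:ch}, $\UU_H$ then commutes with $\sum_fe^{2\pi\ii q\cdot f}\one_f$ for all $q\in W\cap\LL^\vee$. These characters separate the points of $\LL_\QQ/(\LL+\QQ\be)$. So the $\one_\ell$ are the projections onto the joint eigenspaces of these operators.
\end{proof}

\begin{proposition}\label{prop:U}
There is a degree-preserving $R(\!(z^{-1})\!)$-linear isomorphism $\UU\colon H_-(\!(z^{-1})\!)\to H_+(\!(z^{-1})\!)$ with $\UU\Phi_-=\Phi_+\UU_H$. It commutes with $\theta(q)$ for $q\in W$, and
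\[
\UU\Psi_-=\Psi_+\FM,\qquad \big(\UU(-z)\alpha,\UU(z)\beta\big)=(\alpha,\beta).
\]
\end{proposition}

\begin{proof}
The degree-zero part of $H_\pm(\!(z^{-1/k})\!)$ is free over $\CC[\![\lambda/z]\!]$ on the elements $z^{-\deg\phi}\phi$, where $\phi$ runs over a homogeneous basis of $H_\pm$. The map $\Phi_+\UU_H\Phi_-^{-1}$ is $\CC[\![\lambda/z]\!]$-linear, so it extends to a degree-preserving $R(\!(z^{-1/k})\!)$-linear isomorphism $\UU$. By Lemma~\ref{lem:wall}, $\UU$ commutes with $\theta(W)$ and with each $\one_\ell$. The age of $X^f$ is congruent modulo $\ZZ$ to $\sum_jD_j\cdot f$, which is constant on lines. Hence only integer powers of $z$ occur in $\UU$.

Since $\sum_jD_j\in W$, the map $\UU$ commutes with $\rho$, and so $\UU\Psi_-=\Psi_+\FM$. The vectors $\Psi_-(E)$ span $H_-$ after extension of scalars. The last identity therefore follows from Lemma~\ref{lem:pairing} and Proposition~\ref{prop:FM}.
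\end{proof}

\section{Analytic Continuation of the $I$-Functions}\label{sec:continuation}

We now show that $\UU$ carries each $\cI^n_-$ to the analytic continuation of $\cI^n_+$.

Fix $p\in\LL^\vee$ with $p\cdot\be=1$. Write $t=t'+sp$ with $t'\in W_\CC$, so that $y^\be=e^s$. Put
\[
\mathfrak c=\prod_{e_j\ne0}e_j^{e_j},\qquad\kappa=\log|\mathfrak c| .
\]
The solutions of $e^s=\mathfrak c$ are the points of $\kappa+\pi\ii(N+2\ZZ)$. Let $\cU$ be the universal cover of their complement in the $s$-plane. The half-planes $\Omega_+=\{\Re s<\kappa\}$ and $\Omega_-=\{\Re s>\kappa\}$ are joined by the segment
\[
\gamma=\{s:\Re s=\kappa,\ (N-2)\pi<\Im s<N\pi\}.
\]
The union $\Omega=\Omega_+\cup\gamma\cup\Omega_-$ is simply connected, and we fix a lift of it to $\cU$. Thus the path of continuation from $X_+$ to $X_-$ crosses $\gamma$.

\subsection{The Bilateral Sum}
For $n\in\ZZ^m$ define an entire function of $(\xi,\lambda,t)\in\LL_\CC\times\CC^m\times\LL_\CC^\vee$ by
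\[
G^n(\xi)=\frac{e^{t\cdot\xi}}{\prod_{j=1}^m\Gamma(1+a_j)},\qquad a_j=D_j\cdot\xi+\frac{\lambda_j}{2\pi\ii}-n_j .
\]
Let $\cD^n$ be the open set of $(\xi,\lambda)$ on which $\sum_{e_j\ne0}(\Re a_j+\frac12)>2$. It is invariant under translation of $\xi$ by $\CC\be$, because $\sum_je_j=0$.

\begin{lemma}[cf.~\cite{GM,Zudilin}]\label{lem:key}
\leavevmode
\begin{enumerate}
\item Locally uniformly in $(\xi,\lambda)\in\cD^n$ and in $t$, we have
\[
G^n(\xi+\zeta\be)=O\Big((1+|\zeta|)^{-2}\,\big|e^{(s-\kappa)\zeta}\big|\,e^{\pi N|\Im\zeta|}\Big)\qquad\text{for }\zeta\in\CC .
\]
\item Fix $t$ with $s\in\gamma$. There are holomorphic functions $c_\nu$ on $\cD^n$, invariant under $\CC\be$, such that
\[
\sum_{k\in\ZZ}G^n(\xi+k\be)=\sum_{\nu=0}^{N-1}c_\nu(\xi,\lambda)\,e^{2\pi\ii\nu\,p\cdot\xi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replacing $(\zeta,\be)$ by $(-\zeta,-\be)$ changes the signs of $s$ and $\kappa$ and preserves the claim. So we may assume that $\Re\zeta\ge0$, and also that $|\zeta|$ is large. For $j\in M_-$ write
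\[
\frac1{\Gamma(1+a_j+e_j\zeta)}=-\frac{\sin\pi(a_j+e_j\zeta)}{\pi}\,\Gamma(-a_j-e_j\zeta).
\]
The product of the sines is $O(e^{\pi N|\Im\zeta|})$. By Stirling's formula, the logarithm of $\Gamma(-a_j-e_j\zeta)$ for $j\in M_-$ and that of $1/\Gamma(1+a_j+e_j\zeta)$ for $j\in M_+$ both have the form
\[
-\big(e_j\zeta+a_j+\tfrac12\big)\log(|e_j|\zeta)+e_j\zeta+O(1).
\]
Since $\sum_je_j=0$, these add up to $-\kappa\zeta-\sum_{e_j\ne0}(a_j+\frac12)\log\zeta+O(1)$. The numerator of $G^n$ contributes $e^{s\zeta}$.

(2) By (1) the sum converges to a holomorphic function $B$ on $\cD^n$. The entire function $\zeta\mapsto B(\xi+\zeta\be)$ has period $1$ and is $O(e^{\pi N|\Im\zeta|-\Im s\Im\zeta})$. Its Fourier expansion gives $B=\sum_{\nu\in\ZZ}c_\nu e^{2\pi\ii\nu p\cdot\xi}$, where
\[
c_\nu=\int_0^1B(\xi+\zeta\be)\,e^{-2\pi\ii\nu(p\cdot\xi+\zeta)}\,d\zeta .
\]
By periodicity the segment of integration may be translated freely, so $c_\nu$ is invariant under $\CC\be$. Moving the segment to height $h$ gives
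\[
c_\nu=O\big(e^{\pi N|h|+(2\pi\nu-\Im s)h}\big).
\]
Letting $h\to\pm\infty$, we see that $c_\nu=0$ unless $|2\pi\nu-\Im s|\le\pi N$. For $s\in\gamma$ this forces $0\le\nu<N$.
\end{proof}

\subsection{Continuation Across the Wall}
Let $F(\xi,\lambda)$ be holomorphic near $(d,0)$, where $d\in\LL_\QQ$. We write
\[
F[d]=F\Big(d+\frac{\theta}{2\pi\ii},\lambda\Big)\one_d\in\hH_\pm .
\]
That is, in the Taylor series of $F$ at $(d,0)$ we replace each linear form $q\cdot(\xi-d)$ by $\theta(q)/2\pi\ii$. For a line $\ell$, put
\[
\cH^n_{\pm,\ell}=\sum_{d\in\ell}G^n[d],
\]
and let $\cI^n_{\pm,\ell}$ be the part of $\cI_\pm^n$ with $d\in\ell$. The $j$th factor in \eqref{eq:I} equals
\[
z^{n_j-\lceil D_j\cdot d\rceil}\,\frac{\Gamma(1+u_j/z-\langle-D_j\cdot d\rangle)}{\Gamma(1+u_j/z+D_j\cdot d-n_j)} .
\]
Since $\lceil a\rceil=a+\langle-a\rangle$, it follows term by term that
\begin{equation}\label{eq:IH}
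\cI^n_{\pm,\ell}=z^{|n|-\deg y^d}\,\Phi_\pm(\cH^n_{\pm,\ell}).
\end{equation}
Here $d$ is any point of $\ell$; the exponent does not depend on the choice. Convergence and holomorphy of these series are always meant one cohomological degree at a time.

\begin{theorem}\label{thm:I}
For every $n\in\ZZ^m$ and every line $\ell$, the series $\cI^n_{\pm,\ell}$ converges for $s\in\Omega_\pm$ and extends holomorphically to $s\in\cU$. The extensions satisfy $\cI^n_{+,\ell}=\UU\,\cI^n_{-,\ell}$.
\end{theorem}

\begin{proof}
By \eqref{eq:IH} it is enough to prove the same for $\cH^n_{\pm,\ell}$ and $\UU_H$. Fix $d_0\in\ell$. Both series depend on $t'$ only through the factor $e^{t'\cdot d_0+\theta(t')/2\pi\ii}$.

Suppose first that the $n_j$ are so negative that $\ell\times\{0\}\subset\cD^n$. Each series is a finite sum of series $\sum_kG^n[d+k\be]$. By Lemma~\ref{lem:key}(1) and Cauchy's estimates, the $k$th term is $O\big((1+|k|)^{-2}e^{k(\Re s-\kappa)}\big)$. On $X_\pm$ it vanishes for $\pm k\ll0$, by \eqref{eq:support} and because every anticone meets $M_\pm$. So $\cH^n_{\pm,\ell}$ is holomorphic on $\Omega_\pm$ and continuous on its closure. For $s\in\gamma$, Lemma~\ref{lem:key}(2) and \eqref{eq:ch} give
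\[
\cH^n_{\pm,\ell}=\sum_{f\in\ell/\ZZ\be}B[f]=\sum_{\nu=0}^{N-1}c_\nu\Big(d_0+\frac\theta{2\pi\ii},\lambda\Big)\,\one_\ell\cup\tch\cO(\nu p).
\]
We have used that $c_\nu$ is invariant under $\CC\be$, so that its Taylor series is the same at all points of $\ell$. For the same reason $c_\nu(d_0+\theta/2\pi\ii,\lambda)$ is a power series in $\lambda$ and $\theta(W)$, and it is the same power series for both signs. Now $\nu p$ is in the window. Proposition~\ref{prop:FM} and Lemma~\ref{lem:wall} therefore give
\[
\cH^n_{+,\ell}=\UU_H\cH^n_{-,\ell}\qquad\text{on }\gamma .
\]
By Morera's theorem, the two sides fit together to form a holomorphic function on $\Omega$.

Next let $\partial_j=\partial_{D_j}+\lambda_j/2\pi\ii-n_j$, where $\partial_{D_j}$ is the derivative in $t$ in the direction $D_j$. Then $\partial_jG^n=a_jG^n=G^{n+\delta_j}$. These operators commute with $\UU_H$ and with analytic continuation. So the conclusion of the last paragraph passes from $n$ to $n+\delta_j$, and hence holds for all $n$.

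Finally, put $\square_\pm=\prod_{j\in M_\pm}\prod_{i=0}^{|e_j|-1}(\partial_j-i)$. The functional equation of $\Gamma$ gives $\square_+G^n(\xi+\be)=e^s\,\square_-G^n(\xi)$. So $\square_+-e^s\square_-$ annihilates both series. On them $\partial_j$ acts as $e_j\,\partial/\partial s$ plus multiplication by a constant class. We obtain a linear ordinary differential equation in $s$ whose leading coefficient is a non-zero multiple of $\mathfrak c-e^s$. After truncation in any degree it is a finite system, so its solutions extend to $\cU$.
\end{proof}

\section{The Crepant Transformation Conjecture}\label{sec:proof}

It remains to pass from the $I$-functions to the quantum connections. We first continue each connection, and then compare the two.

\subsection{The Global Quantum Connections}
Write $y^d=e^{(p\cdot d)s}y^{d'}$ with $d'=d-(p\cdot d)\be$. Let $\Lambda_0$ be the monoid generated by the $d'$ with $d\in\Lambda_+\cup\Lambda_-$. It is finitely generated, and $\omega_0$ is positive on its non-zero elements. Collecting terms along lines embeds $\CC[\![\Lambda_\pm]\!]$ in $\CC(\!(e^{\pm s/k})\!)[\![\Lambda_0]\!]$ for a suitable $k$.

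Let $\cU^\circ\subset\cU$ be the complement of a closed discrete set. We say that a series \emph{continues to $\cU^\circ$} if the coefficient of each monomial in $z$, $\lambda$ and $y^{d'}$ converges for $\pm\Re s\ll0$ and extends holomorphically to $\cU^\circ$. Thus, as in \cite{CIJ}, we work analytically in $s$ and formally in the other directions. Functions of $s$ have degree zero, since $\deg y^\be=0$.

Let $A_\pm$ be the matrix that sends $\phi_n$ to $y^{-d_\pm(n)}\cF^n_\pm$ for $n\in\cB_\pm$, and put
\begin{equation}\label{eq:Birkhoff}
P_\pm=S_\pm A_\pm .
\end{equation}
By Lemma~\ref{lem:generators}, $P_\pm$ contains no negative powers of $z$.

\begin{proposition}\label{prop:global}
The matrices $S_\pm$ and $P_\pm$ are defined over $R$ and are homogeneous of degree zero. For a suitable $\cU^\circ$ they continue to $\cU^\circ$, and $P_\pm$ is invertible over $\cO(\cU^\circ)[z][\![\lambda,\Lambda_0]\!]$.
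\end{proposition}

\begin{proof}
We omit the signs. The matrix $A$ is defined over $R$, has degree zero, and equals the identity at $y=0$. Since $S=\id+O(z^{-1})$ and $P$ has no negative powers of $z$, equation \eqref{eq:Birkhoff} determines $S$ and $P$ order by order in $y$. This proves the first statement. By Theorem~\ref{thm:I}, $A$ continues to $\cU$.

Now expand in monomials $\mu$ in $\lambda$ and the $y^{d'}$. By homogeneity, the coefficients $A_\mu$, $S_\mu$, $P_\mu$ are Laurent polynomials in $z$. For $\mu=1$ their $(n,n')$ entries are multiples of $z^{\deg\phi_{n'}-\deg\phi_n}$. Order the basis by degree. Then $S_1$ is block lower unitriangular and $P_1$ is block upper triangular, so $A_1=S_1^{-1}P_1$ is a block LU decomposition. By Gaussian elimination, the entries of $S_1^{\pm1}$ and $P_1^{\pm1}$ are polynomials in the entries of $A_1$ and in $1/\Delta$, where $\Delta$ is the product of the leading block minors of $A_1$. The function $\Delta$ is independent of $z$, is holomorphic on $\cU$, and tends to $1$ as $\pm\Re s\to-\infty$. We take $\cU^\circ=\{\Delta_+\Delta_-\ne0\}$.

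For $\mu\ne1$, equation \eqref{eq:Birkhoff} gives
\[
P_\mu P_1^{-1}-S_\mu S_1^{-1}=\sum_{\mu'\mu''=\mu,\ \mu'\ne\mu}S_{\mu'}A_{\mu''}P_1^{-1}.
\]
The two terms on the left are the parts of the right-hand side with non-negative and with negative powers of $z$. By induction, $S_\mu$ and $P_\mu$ continue to $\cU^\circ$. Finally, $P$ is invertible because $P_1$ is.
\end{proof}

Since $S_\pm1=1-\ttau_\pm/z+O(z^{-2})$, the mirror maps $\tau_\pm=\theta(t)+\ttau_\pm$ continue as well. By \eqref{eq:divisor}, the fundamental solution at $\tau=\tau_\pm$ and $Q=1$ is
\[
L_\pm=S_\pm e^{-\theta(t)/z}.
\]
So the pulled-back quantum connections
\[
\nabla^\pm=d+z^{-1}(d\tau_\pm\star_{\tau_\pm})=L_\pm\circ d\circ L_\pm^{-1}
\]
and their flat sections $\mathfrak s(E)=L_\pm\Psi_\pm(E)$ extend over $\cU^\circ$. The unitarity in \eqref{eq:L} and Lemma~\ref{lem:generators}(1) remain true there, by the identity theorem.

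\subsection{The Gauge Transformation}
Here is the precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
The matrix $\Theta=L_+\UU L_-^{-1}$ and its inverse have entries in $\cO(\cU^\circ)[\lambda,z][\![\Lambda_0]\!]$. Moreover:
\begin{enumerate}
\item $\nabla^+\circ\Theta=\Theta\circ\nabla^-$;
\item $\Theta$ is homogeneous of degree zero;
\item $\big(\Theta(-z)\alpha,\Theta(z)\beta\big)=(\alpha,\beta)$;
\item $\Theta\,\mathfrak s(E)=\mathfrak s(\FM(E))$ for all $E\in K_T^0(X_-)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\UU$ commutes with $\theta(t')$, we have
\[
\Theta=S_+\,e^{-s\theta(p)/z}\,\UU\,e^{s\theta(p)/z}\,S_-^{-1}.
\]
Each factor is an invertible matrix of degree zero over $\cO(\cU^\circ)[z^{\pm1}][\![\lambda,\Lambda_0]\!]$. This proves (2).

Let $n\in\cB_-$. The points $d_+(n)$ and $d_-(n)$ both maximize every $q\in\overline{C_+}\cap\overline{C_-}$ on $\Pi_n$, so they differ by a multiple of $\be$. Theorem~\ref{thm:I} gives
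\[
\Theta P_-\phi_n=y^{-d_-(n)}L_+\UU\,\cI_-^n=y^{-d_-(n)}S_+\cF_+^n .
\]
Admissibility does not depend on the chamber. So by Lemma~\ref{lem:generators}(1) for $X_+$, the right-hand side has no negative powers of $z$. The same is true of $P_-^{-1}$, and hence of $\Theta$. By homogeneity, the coefficient of each $y^{d'}$ in $\Theta$ is then a polynomial in $\lambda$ and $z$. The same argument with $\cB_+$ and $\UU^{-1}$ applies to $\Theta^{-1}$.

Statement (1) holds because $\UU$ is independent of $t$. Statements (3) and (4) follow from Proposition~\ref{prop:U} and the unitarity of $L_\pm$.
\end{proof}

\begin{remark}
The theorem covers big quantum cohomology. The enlargement of the GIT data in the proof of Lemma~\ref{lem:generators}, with $c$ large, gives another crepant wall-crossing between the same stacks, with normal vector $(\be,0)$. For $n\in\cB_\pm$, the new mirror map of $X_\pm$ satisfies $\partial_\varepsilon\ttau'=\phi_n$ at the origin. After enlarging by each $n\in\cB_+\cup\cB_-$ in turn, both mirror maps are therefore submersive at their large radius limits.
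\end{remark}

\begin{remark}
The mirror maps in \cite{CIJ} contain an additional constant $\lambda_1+\dots+\lambda_m$. This multiplies $L_+$ and $L_-$ by the same scalar and does not change $\Theta$. The path of continuation used there also crosses $\gamma$. Since $\UU$ and $\Theta$ are defined over $R$, both have non-equivariant limits.
\end{remark}

\section{Toric Complete Intersections}\label{sec:ci}

In this section we set $\lambda=0$ and deduce Theorem~\ref{thm:main_ci}. Let $E_1,\dots,E_b$ be characters of $K$ in $\overline{C_+}\cap\overline{C_-}$ whose line bundles descend to the coarse moduli spaces of $X_+$ and $X_-$. Thus $E_i\cdot d\in\ZZ$ whenever $\one_d\ne0$. Put $v_i=\theta(E_i)$.

Take sections of $\bigoplus_i\cO(E_i)$ on $X_+$ and $X_-$ with the same pull-back to $\tX$. Assume that they are transverse to zero and that their zero loci $\iota_\pm\colon Y_\pm\to X_\pm$ are transverse to the centres of the blow-ups. The zero locus $\tY\subset\tX$ is then smooth of codimension $b$, and it has proper maps $F_\pm\colon\tY\to Y_\pm$. Let $H_\amb(Y_\pm)$ and $K^0_\amb(Y_\pm)$ be the images of $\iota_\pm^\star$. For ambient $\tau$, the quantum product and the fundamental solution of $Y_\pm$ preserve $H_\amb(Y_\pm)$ \cite[Proposition 2.4, Corollary 2.5]{Iritani:periods}. We now set $\deg y^d=(\sum_jD_j-\sum_iE_i)\cdot d$, which still vanishes for $d=\be$.

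\begin{theorem}\label{thm:precise_ci}
Proposition~\ref{prop:global} and Theorem~\ref{thm:precise} hold for $H_\amb(Y_\pm)$, $K^0_\amb(Y_\pm)$ and $\FM_Y=(F_+)_\star F_-^\star$, where part~{\rm(3)} is asserted for compact $Y_\pm$.
\end{theorem}

The arguments of \S\ref{sec:proof} rest only on Proposition~\ref{prop:U}, Lemma~\ref{lem:generators} and Theorem~\ref{thm:I}. We prove the theorem by supplying their analogues.

\subsection{Restricting the Symplectic Transformation}
The Koszul resolution of $Y_\pm$ pulls back to that of $\tY$. So $\tY$ is a Tor-independent fibre product of $\tX$ and $Y_\pm$ over $X_\pm$, and base change applies. It shows that $\FM_Y\iota_-^\star=\iota_+^\star\FM$ and that Lemma~\ref{lem:push} holds for $F_\pm$. As in Proposition~\ref{prop:FM}, it follows that $\FM_Y$ preserves the Euler pairing of ambient classes when $Y_\pm$ are compact.

We claim that $\UU_H$ maps $\ker\iota_-^\star$ onto $\ker\iota_+^\star$. For a proper map $F$ of smooth Deligne--Mumford stacks with quasi-projective coarse moduli spaces, To\"en's Riemann--Roch theorem \cite{Toen} states that
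\[
\tch(F_\star E)\cup\tTd=(IF)_\star\big(\tch E\cup\tTd\big).
\]
So $\FM_Y$ preserves the kernel of the Chern character on complexified $K$-theory. By Lemma~\ref{lem:ch}, each $\alpha\in\ker\iota_-^\star$ is of the form $\tch E$ with $E\in K^0(X_-)\otimes\CC$, and then $\iota_+^\star\UU_H\alpha=\tch\FM_Y(\iota_-^\star E)=0$. The same argument applies to the inverse of $\FM$ given in Proposition~\ref{prop:FM}. This proves the claim.

The map $\Phi_\pm$ preserves $\ker\iota_\pm^\star$, which is a graded ideal stable under $\inv^\star$. Hence $\UU$ descends to a degree-preserving isomorphism
\[
\UU_Y\colon H_\amb(Y_-)(\!(z^{-1})\!)\to H_\amb(Y_+)(\!(z^{-1})\!)
\]
that commutes with $\theta(W)$. The isotropy groups act trivially on the normal bundle of $Y_\pm$, so
\[
\Psi_Y(\iota^\star E)=(z/2\pi)^{-b/2}\,\iota^\star\Big(\prod_i\frac{z^{-v_i/z}}{\Gamma(1+v_i/z)}\,\Psi(E)\Big).
\]
Since $v_i\in\theta(W)$, we obtain $\UU_Y\Psi_{Y_-}=\Psi_{Y_+}\FM_Y$. If $Y_\pm$ are compact, then Lemma~\ref{lem:pairing} holds for them \cite[Proposition 2.10]{Iritani}, and so $\UU_Y$ preserves the pairing. This is the analogue of Proposition~\ref{prop:U}.

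\subsection{Shifted $I$-Functions for Complete Intersections}
Different characters can give the same line bundle. We normalize $E_i$ by requiring that $E_i\cdot d_\pm(\delta_j)=0$ for all $j$. To see that this is possible, let $c_j$ be the maximum of $E_i$ on $\Pi_{\delta_j}$. It is the integer $E_i\cdot d_\pm(\delta_j)$, for either sign. Whenever $E_i=\sum_ja_jD_j$ with $a_j\ge0$, we have $0\le c_j\le a_j$. So $c_j=0$ unless $j$ belongs to every anticone of both $X_+$ and $X_-$, in which case $x_j$ trivializes $\cO(D_j)$. It follows that $E_i-\sum_jc_jD_j$ lies in $\overline{C_+}\cap\overline{C_-}$, gives the same line bundles as $E_i$, and is normalized.

For admissible $n$, define $\cF^n_Y$ by multiplying the $d$th term of $\cF^n$ by
\begin{equation}\label{eq:twist}
\prod_{i=1}^b\ \prod_{a=1}^{E_i\cdot(d-d(n))}(v_i+az)
\end{equation}
and applying $\iota^\star$. This series is homogeneous. The mirror theorem for the zero locus of a transverse section of a sum of convex line bundles \cite[\S5]{CCIT:applications} states that Theorem~\ref{thm:mirror} holds for $Y$, with $\cF^0_Y$ in place of $\cF^0$. It applies because the $\cO(E_i)$ are nef and descend to the coarse moduli space. The recursion for $\ttau$ shows that $\ttau$ is ambient.

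The proof of Lemma~\ref{lem:generators}(1) now goes through for $Y$. Indeed, the normalized lift of $E_i$ to the enlarged GIT data is $(E_i,-E_i\cdot d(n))$, and it produces exactly the factor \eqref{eq:twist} in the coefficient of $\varepsilon$. This factor is $1$ when $d=d(n)$. So the constant terms $\iota^\star\phi_n$, $n\in\cB$, span $H_\amb(Y)$, and Lemma~\ref{lem:generators}(2) holds for a subset of $\cB$.

Finally, \eqref{eq:twist} is a polynomial in $z$ and $\theta(W)$. It depends only on the line through $d$, and it is the same for both chambers because $d_+(n)-d_-(n)\in\QQ\be$. Multiplying the identity in Theorem~\ref{thm:I} by it and applying $\iota_+^\star$ gives
\[
\cI^n_{Y_+,\ell}=\UU_Y\,\cI^n_{Y_-,\ell}
\]
on $\cU$, for all admissible $n$ and all lines $\ell$. The proofs in \S\ref{sec:proof} now apply without change. This proves Theorem~\ref{thm:precise_ci}, and with it Theorem~\ref{thm:main_ci}. \qed

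\end{document}
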